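\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\div{\mathop{\rm div}}
\def\RR{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[A short proof of uniqueness for nonlinear diffusion coefficients]{A short proof of uniqueness for nonlinear diffusion coefficients with unknown lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egger, Pietschmann, and Schlottbom showed that boundary fluxes measured on a flat piece of the boundary determine the coefficient $a(t,u)$ of a quasi-linear parabolic equation, whatever the lower order terms and the initial values are. We give a short, self-contained proof of their theorem. The Dirichlet data are sine waves of small amplitude, and the only estimate follows from Green's formula and one tangential integration by parts. Neither singular solutions nor a linearization of the equation are needed. The proof works in every dimension $N\ge2$ and gives an explicit formula for the coefficient. The same estimate shows that one suitably rough Dirichlet datum already suffices.
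\end{abstract}

\maketitle

\section{Introduction}

We are concerned with recovering the function $a=a(t,u)$ in the problem
\begin{alignat}{2}
-\div\big(a(t,u)\nabla u+b(x,t,u)\big)+c(x,t,u,\nabla u)&=\tfrac{d}{dt}d(t,u) &\qquad&\text{in }\Omega\times(0,T),\label{eq:par}\\
u&=g &&\text{on }\partial\Omega\times(0,T),\label{eq:bc}\\
u(0)&=u_0 &&\text{in }\Omega,\label{eq:ic}
\end{alignat}
where $\Omega\subset\RR^N$ is a bounded domain with outer normal $n$. The Dirichlet datum $g$ can be chosen from a bounded class $G$ of functions with values in $[\underline g,\overline g]$, and one observes the flux
\[
j=n\cdot\big(a(t,u)\nabla u+b(x,t,u)\big)\qquad\text{on }\Gamma_M\times(0,T),
\]
where $\Gamma_M$ is a part of $\partial\Omega$. The functions $b$, $c$, $d$, and $u_0$ are unknown. Egger, Pietschmann, and Schlottbom \cite[Theorem~1]{EPS} proved that these observations nevertheless determine $a$ on $(0,T)\times[\underline g,\overline g]$. The purpose of this note is to give a simpler proof of that theorem.

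The recovery of solution-dependent diffusion coefficients goes back to Cannon \cite{Cannon} and to Cannon and DuChateau \cite{CD}. To deal with unknown lower order terms, the authors of \cite{EPS} pass to the primitive of $a$ and test with dipoles whose poles approach the boundary, in the spirit of Alessandrini \cite{Alessandrini}. These are matched with concentrating Dirichlet data, and a comparison of blow-up rates leads to a contradiction. Later work for smoother coefficients first linearizes the Dirichlet-to-Neumann map and then constructs singular solutions of the linearized problem. In this way, Feizmohammadi, Kian, and Uhlmann \cite{FKU} recover $a$ together with a convection term, and Kian \cite{Kian22}, Choulli \cite{Choulli}, and Choy and Kian \cite{CK} obtain stability estimates. For elliptic equations without lower order terms, affine data are sufficient \cite{Kian23}.

Oscillating boundary data are the classical alternative to singular solutions. They were used for the linear conductivity equation by Kohn and Vogelius \cite{KV} and, with truncated harmonic exponentials, by Brown \cite{Brown}. Salo and Zhong \cite{SZ} applied them to the $p$-Laplacian without linearizing.

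Our proof takes the harmonic exponentials from these works, and it takes from \cite{EPS} the idea of moving the principal part to the boundary by means of the primitive of $a$ and a harmonic test function. We prescribe
\[
g_k=s+\frac{\delta}{k}\sin(kx_1)
\]
and test the flux with a cutoff of $e^{kx_N}\sin(kx_1)$. The amplitude $\delta/k$ keeps the data in $G$ and freezes the coefficient at the level $s$. At this amplitude, the drift term and the error caused by the cutoff appear to be as large as the principal part. The point is that a single integration by parts in $x_1$ removes both, using only the a priori bound for $u$ in $L^2(0,T;H^1(\Omega))$.

Section~\ref{sec:ass} contains the assumptions and the theorem. The estimate just described is derived in Section~\ref{sec:aux}, and the proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:further}, which is not needed for the theorem, treats a single measurement, elliptic problems, and weaker assumptions.

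\section{Assumptions and main result}\label{sec:ass}

We work in the setting of \cite{EPS}, except that we drop the restriction $N\le3$ and the exterior ball condition imposed there.

\begin{assumption}\label{ass:1}
$\Omega\subset\RR^N$, $N\ge2$, is a bounded Lipschitz domain. For some $\bar x\in\partial\Omega$ and $\varepsilon_0>0$, the set $\Gamma_M=\partial\Omega\cap B_{\varepsilon_0}(\bar x)$ is flat, with outer normal $e_N$.
\end{assumption}

\begin{assumption}\label{ass:2}
The functions $a,b,c,d$ have $W^{1,\infty}$ norms at most $C_A$, the function $a$ has a positive lower bound, and $\|u_0\|_{L^2(\Omega)}\le C_0$.
\end{assumption}

For $\underline g<\overline g$, the admissible Dirichlet data are
\[
G=\{g\in X:\ \underline g\le g\le\overline g,\ \|g\|_X\le C_G\},\qquad X=H^1(0,T;H^1(\partial\Omega)).
\]
The constant $C_G$ cannot be arbitrarily small, since $G$ could then be empty. In \cite[Lemma~5]{EPS} it is chosen so large that $G$ contains the data used there. We allow any $C_G$ for which
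\begin{equation}\label{eq:CG}
G\text{ contains the constant functions }\underline g\text{ and }\overline g .
\end{equation}
This covers the choice in \cite{EPS}: the data used there converge in $L^2$ to a constant, which may be any number in $(\underline g,\overline g)$.

Given $u\in L^2(0,T;H^1(\Omega))$, define a functional $j$ on $H^1_0(0,T;H^1(\Omega))$ by
\begin{equation}\label{eq:flux}
\langle j,\varphi\rangle=\int_0^T\!\!\int_\Omega\big(a(t,u)\nabla u+b\big)\cdot\nabla\varphi+c\,\varphi+d\,\partial_t\varphi\;dx\,dt .
\end{equation}
Here and below, $b$, $c$, and $d$ are evaluated along $u$. A \emph{weak solution} of \eqref{eq:par}--\eqref{eq:ic} is a function $u\in L^2(0,T;H^1(\Omega))\cap C([0,T];L^2(\Omega))$ that attains the data $g$ and $u_0$ and for which $j$ vanishes on $H^1_0(0,T;H^1_0(\Omega))$. We then call $j$ the \emph{flux} of $u$. We write $j_1\equiv j_2$ on $\Gamma_M\times(0,T)$ if $\langle j_1,\varphi\rangle=\langle j_2,\varphi\rangle$ whenever $\varphi$ vanishes on $(\partial\Omega\setminus\Gamma_M)\times(0,T)$.

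\begin{assumption}\label{ass:3}
For every $g\in G$ there is a weak solution, and all these solutions satisfy $\|u\|_{L^2(0,T;H^1(\Omega))}\le C_U$ with a constant $C_U$ independent of $g$.
\end{assumption}

\begin{theorem}[{\cite[Theorem~1]{EPS}}]\label{thm:1}
Let Assumption~\ref{ass:1} hold, and let $(a_i,b_i,c_i,d_i,u_{0,i})$, $i=1,2$, satisfy Assumptions~\ref{ass:2} and~\ref{ass:3}. For each $g\in G$, let $j_i(g)$ be the flux of any weak solution of the $i$-th problem. If $a_1\ne a_2$ at some point of $(0,T)\times[\underline g,\overline g]$, then there is $g\in G$ with $j_1(g)\not\equiv j_2(g)$ on $\Gamma_M\times(0,T)$.
\end{theorem}

\section{An auxiliary result}\label{sec:aux}

We place the origin at $\bar x$ and choose $0<r\le\varepsilon_0$ so small that $\Omega\cap B_r$ is the half ball $B_r\cap\{x_N<0\}$. Let
\[
Q=(\Omega\cap B_r)\times(0,T),\qquad \Sigma=(B_r\cap\{x_N=0\})\times(0,T).
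\]
Fix a level $s\in(\underline g,\overline g)$ and a cutoff $\psi\in C_c^\infty(B_r\times(0,T))$, and put
\[
A(t,v)=\int_s^v a(t,\sigma)\,d\sigma,\qquad \varphi_k=\psi\,e^{kx_N}\sin(kx_1),\quad k\ge1 .
\]
The test functions $\varphi_k$ vanish on $(\partial\Omega\setminus\Gamma_M)\times(0,T)$, so the numbers $\langle j,\varphi_k\rangle$ are part of the measurements.

\begin{lemma}\label{lem:key}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the flux of any weak solution $u$ with Dirichlet datum $g$ satisfies
\[
\Big|\langle j,\varphi_k\rangle-k\int_\Sigma\psi\,A(t,g)\sin(kx_1)\Big|\le\frac{C}{\sqrt k}\big(1+\|u\|_{L^2(0,T;H^1(\Omega))}\big),
\]
with $C$ independent of $k$, $g$, and $u$.
\end{lemma}

\begin{proof}
Let $p=e^{kx_N}\sin(kx_1)$ and $U=A(t,u)$. Then $\nabla U=a(t,u)\nabla u$, and $U$ has trace $A(t,g)$. Inserting $\varphi_k=\psi p$ into \eqref{eq:flux} and using the product rule gives
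\begin{equation}\label{eq:split}
\langle j,\varphi_k\rangle=\int_Q\nabla(\psi U)\cdot\nabla p+\int_Q\big(F\cdot\nabla p+fp\big),
\end{equation}
where
\[
F=\psi b-U\nabla\psi,\qquad f=(\nabla U+b)\cdot\nabla\psi+c\,\psi+d\,\partial_t\psi .
\]
Since $\Delta p=0$ and $\partial_np=k\sin(kx_1)$ on $\Sigma$, Green's formula turns the first integral in \eqref{eq:split} into $k\int_\Sigma\psi A(t,g)\sin(kx_1)$.

In the second integral we write $\nabla p=-k^{-2}\partial_1^2\nabla p$ and integrate by parts once in $x_1$. This is allowed because $b$ and $A$ are Lipschitz, so that $F\in L^2(0,T;H^1(\Omega\cap B_r))$. No boundary term arises, since $e_1$ is tangential to $\Sigma$ and $F$ vanishes near $\partial B_r$. As $|\partial_1\nabla p|=k^2e^{kx_N}$, we obtain
\[
\Big|\int_Q\big(F\cdot\nabla p+fp\big)\Big|\le\int_Q\big(|\partial_1F|+|f|\big)\,e^{kx_N}.
\]
By Assumption~\ref{ass:2}, $|\partial_1F|+|f|\le C(1+|u|+|\nabla u|)$. Since $\int_Qe^{2kx_N}\le|\Sigma|/(2k)$, the Cauchy--Schwarz inequality finishes the proof.
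\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

For $s\in(\underline g,\overline g)$ and $k\ge1$, let
\[
g_k=s+\frac\delta k\sin(kx_1)\qquad\text{on }\partial\Omega\times(0,T).
\]
The function $g_k-s$ and its gradient are bounded by $\delta$, so $\|g_k-s\|_X\le C\delta$. Moreover, $|s|<\max(|\underline g|,|\overline g|)$ and \eqref{eq:CG} give $\|s\|_X<C_G$. We can therefore fix $\delta>0$ such that $g_k\in G$ for all $k$.

Since $a$ is Lipschitz, $kA(t,g_k)=\delta\,a(t,s)\sin(kx_1)+O(1/k)$ uniformly on $\Sigma$. Lemma~\ref{lem:key} and Assumption~\ref{ass:3} thus yield
\[
\langle j(g_k),\varphi_k\rangle=\delta\int_\Sigma\psi\,a(t,s)\sin^2(kx_1)+O(k^{-1/2}).
\]
By $2\sin^2(kx_1)=1-\cos(2kx_1)$ and the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:formula}
\lim_{k\to\infty}\langle j(g_k),\varphi_k\rangle=\frac\delta2\int_\Sigma\psi\,a(t,s).
\end{equation}
Neither $g_k$ nor $\varphi_k$ depends on the coefficients. Hence, if $j_1(g)\equiv j_2(g)$ on $\Gamma_M\times(0,T)$ for all $g\in G$, then $\int_\Sigma\psi\,(a_1-a_2)(t,s)=0$ for every $\psi$ and every $s\in(\underline g,\overline g)$. By continuity, $a_1=a_2$ on $(0,T)\times[\underline g,\overline g]$. \qed

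\section{Further results and extensions}\label{sec:further}

\subsection{A single measurement}
The frequencies used above can be combined in one datum. Encoding many experiments in one input is a known device; see, e.g., \cite{CY,ZDJ}. Here we use the primitive of a Weierstrass function,
\[
W(y)=\sum_{l\ge1}32^{-l}\sin(16^ly),\qquad W'(y)=\sum_{l\ge1}2^{-l}\cos(16^ly).
\]
Let $s=(\underline g+\overline g)/2$, define $\delta$ by $\delta\max_{[-r,r]}|W|=(\overline g-\underline g)/2$, and set
\[
g^*(x)=s+\delta\,W\big(\max(-r,\min(x_1,r))\big).
\]
This function is Lipschitz and has values in $[\underline g,\overline g]$. Since $W$ is odd, $g^*$ takes every value in $(\underline g,\overline g)$ on $B_r\cap\{x_N=0\}$. It belongs to $G$ if $C_G$ is large enough.

\begin{theorem}\label{thm:2}
Let Assumption~\ref{ass:1} hold, and let two sets of parameters satisfy Assumption~\ref{ass:2}. Let $j_1,j_2$ be the fluxes of corresponding weak solutions with Dirichlet datum $g^*$. If $j_1\equiv j_2$ on $\Gamma_M\times(0,T)$, then $a_1=a_2$ on $(0,T)\times[\underline g,\overline g]$.
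\end{theorem}

\begin{proof}
Consider either problem and let $k=16^m$. Integration by parts in $x_1$ gives
\begin{align*}
k\int_\Sigma\psi A(t,g^*)\sin(kx_1)
&=\int_\Sigma\partial_1\psi\,A(t,g^*)\cos(kx_1)\\
&\quad+\delta\sum_{l\ge1}2^{-l}\int_\Sigma\psi\,a(t,g^*)\cos(16^lx_1)\cos(kx_1).
\end{align*}
Write each product of cosines as half the sum of the cosines with frequencies $16^l\pm k$. Apart from $16^m-k=0$, all frequencies on the right have modulus at least $k/2$. For Lipschitz $h$ with compact support in $\Sigma$, we have $|\int_\Sigma h\cos(\omega x_1)|\le\|\partial_1h\|_{L^1(\Sigma)}/|\omega|$. The right-hand side therefore equals $\frac\delta2\,2^{-m}\int_\Sigma\psi\,a(t,g^*)+O(16^{-m})$. The error in Lemma~\ref{lem:key} is $O(4^{-m})$, and so
\[
\lim_{m\to\infty}2^m\langle j,\varphi_{16^m}\rangle=\frac\delta2\int_\Sigma\psi\,a(t,g^*).
\]
As $\psi$ is arbitrary, $a_1(t,g^*)=a_2(t,g^*)$ on $\Sigma$, and the claim follows by continuity.
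\end{proof}

Some roughness is necessary here. If the solution $u_1$ is smooth up to the boundary, then any $a_2$ produces the same solution and the same flux when it is combined with the drift $b_2=b_1+(a_1-a_2)(t,u_1)\nabla u_1$.

\subsection{Elliptic problems}
Time is only a parameter in our arguments. After deleting $t$, $d$, and $u_0$ from the assumptions and proofs, Theorems~\ref{thm:1} and~\ref{thm:2} hold for
\[
-\div\big(a(u)\nabla u+b(x,u)\big)+c(x,u,\nabla u)=0,
\]
with $X=H^1(\partial\Omega)$ and weak solutions in $H^1(\Omega)$. In particular, this gives the uniqueness statement in \cite[Theorem~3]{EPS}.

\subsection{Extensions}

\subsubsection{Localized data}
Lemma~\ref{lem:key} involves the Dirichlet values only on the support of $\psi$. We may therefore multiply $g_k-s$ by a smooth cutoff that equals one there, and decrease $\delta$ if necessary. Thus it suffices to use data that equal a constant outside a compact subset of $\Gamma_M\times(0,T)$.

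\subsubsection{Bounded drift terms}
We used that $b$ is Lipschitz, as granted by Assumption~\ref{ass:2}, whereas the estimates in \cite{EPS} need only $|b|\le C_A$. Our argument extends to this case as follows. Omit $\psi b$ from $F$ and use $|\nabla p|=ke^{kx_N}$ to get
\[
\limsup_{k\to\infty}\Big|\int_Q\psi\,b\cdot\nabla p\Big|\le C_A\int_\Sigma|\psi| .
\]
Take $g_k=s+\frac\delta k\zeta\sin(kx_1)$, where $\zeta\in C_c^\infty(B_{2\rho})$, $0\le\zeta\le1$, and $\zeta=1$ on $B_\rho$. Then $\limsup_k\|g_k-s\|_X\le C\delta\rho^{(N-1)/2}$. So for \emph{any} $\delta>0$ we can choose $\rho<r/2$ such that $g_k\in G$ for large $k$. If the fluxes agree, the computation of Section~\ref{sec:proof} gives
\[
\frac\delta2\Big|\int_\Sigma\psi\,(a_1-a_2)(t,s)\Big|\le2C_A\int_\Sigma|\psi|\qquad\text{for all }\psi\in C_c^\infty(B_\rho\times(0,T)).
\]
Hence $|a_1-a_2|(t,s)\le4C_A/\delta$, and we let $\delta\to\infty$.

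\section{Discussion}

The proof of Theorem~\ref{thm:1} consists of the identity \eqref{eq:split}, one remainder estimate, and the limit \eqref{eq:formula}. Compared with \cite{EPS}, it needs no $L^p$ bounds for singular kernels, no sign analysis of their normal derivatives, no dimension-dependent scaling of the data, and no localization to a region where $a_1-a_2$ has one sign. Compared with the proofs by linearization, it needs no differentiability of the solution map and no special solutions of a linearized equation. It is also constructive, since \eqref{eq:formula} expresses $a$ as a limit of linear functionals of the measured fluxes.

The flatness of $\Gamma_M$, which is a hypothesis of \cite[Theorem~1]{EPS}, is used in Lemma~\ref{lem:key}. We have not pursued the extension to curved boundaries that is indicated in \cite{EPS}.

\begin{thebibliography}{99}

\bibitem{Alessandrini}
G.~Alessandrini.
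Singular solutions of elliptic equations and the determination of conductivity by boundary measurements.
{\em J. Differential Equations}, 84:252--272, 1990.

\bibitem{Brown}
R.~M. Brown.
Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result.
{\em J. Inverse Ill-Posed Probl.}, 9:567--574, 2001.

\bibitem{Cannon}
J.~R. Cannon.
Determination of the unknown coefficient $k(u)$ in the equation $\nabla\cdot k(u)\nabla u=0$ from overspecified boundary data.
{\em J. Math. Anal. Appl.}, 18:112--114, 1967.

\bibitem{CD}
J.~R. Cannon and P.~DuChateau.
Determining unknown coefficients in a nonlinear heat conduction problem.
{\em SIAM J. Appl. Math.}, 24:298--314, 1973.

\bibitem{CY}
J.~Cheng and M.~Yamamoto.
Identification of convection term in a parabolic equation with a single measurement.
{\em Nonlinear Anal.}, 50:163--171, 2002.

\bibitem{Choulli}
M.~Choulli.
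Stable determination of the nonlinear term in a quasilinear elliptic equation by boundary measurements.
arXiv:2205.16000, 2022.

\bibitem{CK}
J.~Choy and Y.~Kian.
Simultaneous stable determination of quasilinear terms for parabolic equations.
arXiv:2412.06349, 2024.

\bibitem{EPS}
H.~Egger, J.-F. Pietschmann, and M.~Schlottbom.
On the uniqueness of nonlinear diffusion coefficients in the presence of lower order terms.
{\em Inverse Problems}, 33:115005, 2017. Numbering as in arXiv:1703.07459.

\bibitem{FKU}
A.~Feizmohammadi, Y.~Kian, and G.~Uhlmann.
An inverse problem for a quasilinear convection--diffusion equation.
arXiv:2111.07374, 2021.

\bibitem{Kian22}
Y.~Kian.
Lipschitz and H\"older stable determination of nonlinear terms for elliptic equations.
arXiv:2203.02918, 2022.

\bibitem{Kian23}
Y.~Kian.
Determination of quasilinear terms from restricted data and point measurements.
arXiv:2309.06007, 2023.

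\bibitem{KV}
R.~Kohn and M.~Vogelius.
Determining conductivity by boundary measurements.
{\em Comm. Pure Appl. Math.}, 37:289--298, 1984.

\bibitem{SZ}
M.~Salo and X.~Zhong.
An inverse problem for the $p$-Laplacian: boundary determination.
{\em SIAM J. Math. Anal.}, 44:2474--2495, 2012.

\bibitem{ZDJ}
Y.~Zheng, Z.~Duan, and S.~Jing.
Logarithmic stability from finite-time boundary measurements in an infinite slab.
arXiv:2611.30630, 2026.

\end{thebibliography}

\end{document}
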